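\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Jb}{\overline{J}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The Prym-Petri theorem on abelian surfaces}
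\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue for Prym varieties of Lazarsfeld's theorem on curves on K3 surfaces. An isogeny of degree two onto a polarized abelian surface induces an \'etale double covering of each smooth curve in the linear system of the polarization. We show that the general such covering satisfies the Prym-Petri condition whenever the pulled-back polarization is not a sum of two effective classes. This applies in every genus, and yields a proof of Welters's theorem in which the covering is never degenerated. The argument converts an element of the kernel of the Prym-Petri map into a pencil on a curve in the dual surface, and bounds the families of self-dual sheaves on such curves.
\end{abstract}

\maketitle

\section*{Introduction}

Lazarsfeld proved the Gieseker-Petri theorem by showing that it holds for general hyperplane sections of K3 surfaces of Picard rank one \cite{Laz}. The counterpart of the Gieseker-Petri theorem for Prym varieties is due to Welters \cite{Wel}, who obtained it by degenerating to a covering of a chain of rational and elliptic curves. It is natural to ask for a surface that does for Welters's theorem what K3 surfaces do in the classical case. D'Evangelista--Lelli-Chiesa \cite{DL} raised this question for the most likely candidates, the standard Nikulin surfaces, and found that the coverings lying on them violate Welters's theorem in genus $6$ and in every genus greater than~$7$.

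Here we show that abelian surfaces solve the problem in every genus.

The setting is as follows. Let $C$ be a smooth curve of genus $g\geq 2$, and let $\pi\colon \Ct\to C$ be the \'etale double covering defined by a line bundle $\eta$ of order two, with involution $\iota$. A line bundle $L$ on $\Ct$ with $\Nm(L)=\omega_C$ comes with an isomorphism $L\otimes \iota^*L\cong \omega_{\Ct}$. The \textit{Prym-Petri map} of $L$ is
\[
\wedge^2 H^0(\Ct,L)\longrightarrow H^0(C,\omega_C\otimes\eta), \qquad s\wedge t\mapsto s\cdot\iota^*t-t\cdot\iota^*s.
\]
The pair $(C,\eta)$ \textit{satisfies the Prym-Petri condition} if this map is injective for all such $L$.

Now let $S$ be an abelian surface, $H$ an ample line bundle on $S$ with $H^2=2g-2$, and $\eta\in\Pic^0(S)$ a point of order two. Then $\eta$ defines an isogeny $\pi\colon A\to S$ of degree two, and we put $\Ht:=\pi^*H$. For a smooth curve $C\in|H|$, the preimage $\Ct\subset A$ is ample, hence connected, and it is the covering defined by $\eta|_C$. We call an ample class \textit{indecomposable} if it is not the sum of two nonzero effective classes in the N\'eron-Severi group. Our main result is:

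\begin{thm}
\label{thm:main}
If $\Ht$ is indecomposable, then $(C,\eta|_C)$ satisfies the Prym-Petri condition for a general curve $C\in |H|$.
\end{thm}

The hypothesis is the analogue of the one in \cite{Laz}, and the surface is not required to be general. Consider the Prym-Brill-Noether varieties
\[
V^r(C,\eta):=\left\{ L : \Nm(L)=\omega_C,\ h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \bmod 2\right\}.
\]
From the description of their tangent spaces in \cite{Wel} and the existence theorem of Bertram \cite{Ber}, we obtain:

\begin{cor}
For $C$ as in Theorem \ref{thm:main}, the variety $V^r(C,\eta|_C)$ is nonempty if and only if $g-1\geq\binom{r+1}{2}$. In this case it has dimension $g-1-\binom{r+1}{2}$ and is smooth away from $V^{r+2}(C,\eta|_C)$.
\end{cor}

The ordinary Brill-Noether theory of curves on abelian surfaces has been studied by Paris \cite{Pas}, Knutsen--Lelli-Chiesa--Mongardi \cite{KLM}, and Bayer--Li \cite{BaL}. In particular, Paris applied the Fourier-Mukai transform to line bundles of nonzero Euler characteristic (see the introduction of \cite{KLM}). Theorem \ref{thm:main} concerns line bundles of Euler characteristic zero on the curves $\Ct$, which have codimension $g-1$ in $|\Ht|$ and are not Petri general for $g\geq3$ \cite[\S3]{DL}. Statements about the general member of $|\Ht|$ thus do not apply to them. On Nikulin surfaces, Farkas--Lelli-Chiesa \cite{FL} have found Prym curves that are general in a different sense, namely with respect to the secant loci of the Prym-canonical system.

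In Picard rank one, the hypothesis of Theorem \ref{thm:main} is easily checked, and it is also necessary once the genus is large:

\begin{thm}
\label{thm:rankone}
Assume $\NS(S)=\mathbb{Z}\cdot H$. Then $\Ht$ is indecomposable for all fifteen choices of $\eta$ when $g$ is even, and for exactly twelve when $g$ is odd. For the other three choices and $g\geq 13$, no smooth curve in $|H|$ satisfies the Prym-Petri condition.
\end{thm}

Such surfaces exist for every $g\geq 2$. The Prym-Petri condition is open \cite[(2.1)]{Wel}, and the moduli space of pairs $(C,\eta)$ is irreducible. Hence Theorems \ref{thm:main} and \ref{thm:rankone} imply Welters's theorem over $\CC$, by an argument in which the covering stays smooth.

The proof of Theorem \ref{thm:main} begins with the infinitesimal argument used by Pareschi for K3 surfaces \cite{Par}. There, a Petri relation on a general curve produces an endomorphism of a simple vector bundle, a contradiction. Here, a skew relation of rank $k$ produces instead an even rational function of degree at most $k$ on a curve $\Gamma$ in the dual surface, and we conclude by counting parameters. The curves $\Gamma$ depend on at most $k/2-1$ parameters. Mumford's description of cohomology as an intersection of isotropic subspaces \cite{Mum2} makes the transform of $L$ a self-dual sheaf on $\Gamma$, and we show that these sheaves depend on at most $g-k(k-2)/4$ parameters. For $k\geq 4$ the total is less than $g$, the number of parameters for $C$. The case $k=2$ is treated on $S$.

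\smallskip

It would be interesting to decide which decomposable classes $\Ht$ satisfy the conclusion of Theorem \ref{thm:main}, and to describe the curves in $|H|$ for which the Prym-Petri condition fails.

\smallskip

We introduce the curve $\Gamma$ in \S\ref{sec:dual}. The rational function is constructed in \S\ref{sec:pencil}, where we also bound the number of parameters for $\Gamma$. Self-dual sheaves are studied in \S\ref{sec:orth}, and both theorems are proved in \S\ref{sec:proofs}. We work over $\CC$.

\section{The dual curve}
\label{sec:dual}

In this section, $X$ is an abelian surface and $H$ is an indecomposable ample class on $X$. Thus every curve of class $H$ is integral. We will take $(X,H)$ to be either $(S,H)$ or $(A,\Ht)$; note that $H$ is indecomposable when $\Ht$ is. The curves of class $H$ form an irreducible family of dimension $H^2/2+1$, whose general member is smooth \cite[Ch.~10]{BiL}.

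Let $\mathcal{P}$ be the Poincar\'e bundle on $X\times\widehat{X}$, and let $\mathcal{P}_q$ be its restriction to $\{q\}\times\widehat{X}$. The Fourier-Mukai functor $R\mathcal{S}$ with kernel $\mathcal{P}$ is an equivalence, and its composition with the analogous functor for $\widehat{X}$ is $(-1)^*[-2]$ \cite{Muk}. It takes the Chern character $(0,H,0)$ to $(0,-\widehat{H},0)$, where $H\mapsto\widehat{H}$ is an isometry $\NS(X)\to\NS(\widehat{X})$ matching the ample cones. The effective classes on an abelian surface are the nef ones, so $\widehat{H}$ is again indecomposable.

For an integral curve $D$ on a smooth surface, let $\Jb(D)$ be the projective variety of torsion-free sheaves of rank one on $D$ with $\chi=0$. It is irreducible of dimension $p_a(D)$, with the line bundles as a dense open subset \cite{AIK}. The sheaves having a nonzero section form an ample divisor, the theta divisor~\cite{Sou}.

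Transforms supported on curves have been studied in \cite{Gul, Yos}. We give a direct proof of the statement that we need.

\begin{lemma}
\label{lem:FM}
Let $D$ be a curve of class $H$, and $F\in\Jb(D)$. The pull-back of the theta divisor by $\alpha\mapsto F\otimes\alpha$ is an integral curve $\Gamma_F\subset\widehat{X}$ of class $\widehat{H}$. Moreover $R\mathcal{S}(F)=\widehat{F}[-1]$ with $\widehat{F}\in\Jb(\Gamma_F)$, and the fiber of $\widehat{F}$ at $\alpha$ is $H^1(F\otimes\alpha)$.
\end{lemma}

\begin{proof}
The complex $R\mathcal{S}(F)$ is represented by a map between two vector bundles of the same rank. Its kernel $K$ and cokernel $G$ have a common rank $n$, and $\widehat{H}=c_1(G)-c_1(K)$.

Suppose $n>0$. For general points $q_1,\dots,q_n$ of $D$, the evaluation and coboundary maps
\[
K\longrightarrow \textstyle\bigoplus_i\mathcal{P}_{q_i} \qquad\text{and}\qquad \bigoplus_i\mathcal{P}_{q_i}\longrightarrow G
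\]
are generically bijective. Hence $\det K^{-1}\otimes\mathcal{P}_q$ and $\det G\otimes\mathcal{P}_q^{-1}$ have nonzero sections, where $q=\sum_i q_i\in X$. Since $q$ takes more than one value, neither line bundle is numerically trivial. This decomposes $\widehat{H}$, a contradiction.

Thus the map of vector bundles is injective, and its determinant defines $\Gamma_F$. This curve has class $\widehat{H}$, so it is integral. The cokernel $\widehat{F}:=G$ is then torsion-free of rank one on $\Gamma_F$, with $\chi=0$. The last assertion is base change.
\end{proof}

The lemma applies equally to $(\widehat{X},\widehat{H})$. It assigns to a sheaf $G$ on a curve of class $\widehat{H}$ the curve
\[
\Gamma_G=\{q\in X : h^0(G\otimes\mathcal{P}_q)\neq0\}
\]
of class $H$.

\begin{lemma}
\label{lem:finite}
For a curve $\Gamma$ of class $\widehat{H}$, the morphism $G\mapsto\Gamma_G$ from $\Jb(\Gamma)$ to the Hilbert scheme of $X$ is finite.
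\end{lemma}

\begin{proof}
Given a curve $D$, choose $q\notin D$. Tensoring with $\mathcal{P}_q$ moves the fiber over $D$ to a complete subvariety of $\Jb(\Gamma)$ that misses the ample theta divisor.
\end{proof}

\section{Petri relations and pencils on the dual curve}
\label{sec:pencil}

Here we attach a pencil on $\Gamma_L$ to each nonzero element of the kernel of the Prym-Petri map of a general curve in $|H|$. We then bound the families of curves that carry such a pencil. From now until the end of the proof of Theorem \ref{thm:main}, the class $\Ht$ is indecomposable.

\subsection{Persistent relations}
Let $(X,H)$ be as in \S\ref{sec:dual}, let $D$ be a smooth curve of class $H$, and let $L$ be a line bundle on $D$ with $\chi(L)=0$. A \textit{Petri relation} is a nonzero tensor
\[
\rho=\sum_{j=1}^k u_j\otimes\tau_j\in H^0(L)\otimes H^0(\omega_D\otimes L^{-1})\qquad\text{with}\qquad \sum_{j=1}^k u_j\tau_j=0.
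\]
We always take $k$ to be the rank of $\rho$, so that the $u_j$ are independent, and so are the $\tau_j$. The first-order deformations of the pair $(D\subset X,L)$ form the middle term of the exact sequence
\[
0\to H^1(\OO_D)\to \Ext^1_X(L,L)\to H^0(N_{D/X})\to 0.
\]
A section $u$ extends along $\xi\in\Ext^1_X(L,L)$ if and only if $\xi\circ u=0$ in $H^1(L)$. Using Serre duality on $D$, put
\[
\lambda_\rho(\xi):=\sum_j\langle\xi\circ u_j,\tau_j\rangle.
\]
This linear form vanishes on $H^1(\OO_D)$. Up to sign, the induced form on $H^0(N_{D/X})$ is the Kodaira-Spencer map followed by the pairing with the quadratic differential $\mu_1(\rho):=\sum_j\tau_j\,du_j$ \cite[Ch.~XXI, \S5]{ACG}.

\begin{definition}
A Petri relation $\rho$ is \textit{persistent} on $X$ if $\lambda_\rho=0$.
\end{definition}

Now take $X=A$, $D=\Ct$, and $\Nm(L)=\omega_C$. Write $b(s,t):=s\cdot\iota^*t$ for the pairing $L\otimes\iota^*L\to\omega_{\Ct}$. Since $b(s,s)$ is the pull-back of the norm of $s$, we have
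\begin{equation}
\label{eq:bsym}
\iota^*b(s,t)=b(t,s).
\end{equation}
The nonzero elements of the kernel of the Prym-Petri map correspond to the Petri relations of the form
\begin{equation}
\label{eq:skew}
\rho=\sum_{i,j=1}^k c_{ij}\,s_i\otimes\iota^*s_j,
\end{equation}
with $s_1,\dots,s_k$ independent and $(c_{ij})$ invertible and skew-symmetric. We call these \textit{skew relations}. Their rank $k$ is even.

\begin{lemma}
\label{lem:sard}
Let $C\subset S$ be a general curve of class $H$.
\begin{enumerate}
\item Every Petri relation of a line bundle of degree $g-1$ on $C$ is persistent on $S$.
\item Every skew relation of a line bundle $L$ on $\Ct$ with $\Nm(L)=\omega_C$ is persistent on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the variety of smooth curves of class $H$ on $S$. Its tangent space at $C$ is $H^0(N_{C/S})$. In each case, partition the variety of pairs $(C,L)$ into finitely many smooth locally closed subvarieties on which $h^0(L)$ is constant. After shrinking $U$, all of them are smooth over $U$. Then, at every pair $(C,L)$, each vector in $H^0(N_{C/S})$ lifts to a deformation along which all sections of $L$ extend. This proves (1). In case (2), it shows that $\lambda_\rho$ vanishes on the $\iota$-invariant part of $H^0(N_{\Ct/A})$.

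For the anti-invariant part, it suffices to see that $\mu_1(\rho)$ is invariant. Write $s_i=f_is$ for a rational section $s$ of $L$. Then $\sum c_{ij}f_i\,\iota^*f_j=0$, and
\[
\mu_1(\rho)=b(s,s)\sum c_{ij}\,\iota^*f_j\,df_i .
\]
By \eqref{eq:bsym} and skew-symmetry, $\iota^*\mu_1(\rho)=-b(s,s)\sum c_{ij}f_i\,d(\iota^*f_j)$. Differentiating the relation shows that this equals $\mu_1(\rho)$.
\end{proof}

\subsection{The rational function of a persistent relation}
Let $\sigma$ denote multiplication by $-1$ on the dual surface. A rational function $\varphi$ on an integral curve $\Gamma\subset\widehat{X}$ will be called \textit{admissible} if it is nonconstant and all its poles on the normalization lie over $0\in\widehat{X}$. It is \textit{even} if $\sigma(\Gamma)=\Gamma$ and $\varphi\circ\sigma=\varphi$.

\begin{proposition}
\label{prop:function}
If $L$ has a persistent relation $\rho$ of rank $k$, then $\Gamma_L$ carries an admissible function $\varphi$ of degree at most $k$. If $k=2$, or if $\rho$ is a skew relation, then $\varphi$ is even.
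\end{proposition}

\begin{proof}
Identify $\OO_D(D)$ with $\omega_D$ by means of a translation-invariant $2$-form. The $\tau_j$ give an injection $L\to\omega_D^{\oplus k}$. Let $E\subset\OO_X(D)^{\oplus k}$ be the preimage of $L$, so that we have an exact sequence
\begin{equation}
\label{eq:E}
0\to\OO_X^{\oplus k}\to E\xrightarrow{\ p\ } L\to0.
\end{equation}
Its extension class is $(\tau_j)_j$, under the identifications
\[
\Hom(L,\omega_D)=\Ext^1_X(L,\OO_X)=H^1(L)^\vee.
\]
By Serre duality on $X$, the form $\lambda_\rho$ corresponds up to sign to the class $\sum_j u_j\circ\tau_j\in\Ext^1_X(L,L)$. This class is the obstruction to extending $(u_j)_j\colon\OO_X^{\oplus k}\to L$ to $E$. As $\rho$ is persistent, there is an extension
\[
\psi\colon E\to L,
\]
and $\psi$ is not a multiple of $p$.

The $\tau_j$ are independent, so $\Hom(E,\alpha)=0$ for all $\alpha\in\widehat{X}$, and $R^2\mathcal{S}(E)=0$. Since $R\mathcal{S}(\OO_X)=\CC_0[-2]$, Lemma \ref{lem:FM} gives $R\mathcal{S}(E)=\widehat{E}[-1]$ for a sheaf $\widehat{E}$, and \eqref{eq:E} transforms into
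\[
0\to\widehat{E}\xrightarrow{\ \widehat{p}\ }\widehat{L}\to\CC_0^{\oplus k}\to0.
\]
Both $\widehat{E}$ and $\widehat{L}$ are torsion-free of rank one on $\Gamma_L$. Hence $\widehat{\psi}=\varphi\,\widehat{p}$ for a nonconstant rational function $\varphi$. Away from $0$, multiplication by $\varphi$ preserves $\widehat{L}$, so $\varphi$ is integral over the local rings of $\Gamma_L$. Thus $\varphi$ is admissible. For general $t\in\CC$, the cokernel of $\widehat{\psi}-t\widehat{p}$ has length $\chi(\widehat{L})-\chi(\widehat{E})=k$, and its support contains $\varphi^{-1}(t)$. Therefore $\deg\varphi\leq k$.

Assume $k=2$. Then $\deg\varphi=2$, as $\widehat{X}$ contains no rational curve. For the same reason, the sum in $\widehat{X}$ of the points of a fiber of $\varphi$ is constant, and the fiber over $\infty$ shows that it is $0$. So $\varphi$ is even.

Finally, assume that $\rho$ is as in \eqref{eq:skew}, so that
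\[
u_j=\sum_i c_{ij}s_i\qquad\text{and}\qquad\tau_j=b(\,\cdot\,,s_j).
\]
The involution $\iota$ of $A$ is a translation, hence $\iota^*\alpha\cong\alpha$ for all $\alpha\in\widehat{A}$. Serre duality gives $h^0(L\otimes\alpha)=h^0(L\otimes\alpha^{-1})$, so $\Gamma_L$ is symmetric. Consider the pairing
\[
Q\colon E\otimes\iota^*E\to\OO_A(2\Ct),\qquad Q(m,m'):=\sum_{i,j}c_{ij}\,m_j\,\iota^*m'_i.
\]
By \eqref{eq:bsym}, its leading term along $\Ct$ is
\[
\sum_{i,j}c_{ij}\,b(pm,s_j)\,b(s_i,pm')=b(pm,pm')\sum_{i,j}c_{ij}\,b(s_i,s_j)=0.
\]
So $Q$ takes values in $\OO_A(\Ct)$, and has a residue $\overline{Q}$ with values in $\omega_{\Ct}$. If $m$ is the $j$-th basis vector of $\OO_A^{\oplus k}$, then $\overline{Q}(m,m')=b(u_j,pm')$. If $m'$ is the $i$-th basis vector, then $\overline{Q}(m,m')=-b(pm,u_i)$, by skew-symmetry. A pairing that vanishes on $\OO_A^{\oplus k}$ in each argument factors through $L\otimes\iota^*L$, hence is a constant multiple of $b$. It follows that
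\begin{equation}
\label{eq:Q}
\overline{Q}(m,m')=b(\psi m,pm')-b(pm,\psi m')+c\,b(pm,pm')
\end{equation}
for some $c\in\CC$.

Let $\alpha$ be a general point of $\Gamma_L$. Then $p$ identifies $H^0(E\otimes\alpha)$ with the line $H^0(L\otimes\alpha)$. These spaces are $\mathrm{Tor}_1(\widehat{E},\CC_\alpha)$ and $\mathrm{Tor}_1(\widehat{L},\CC_\alpha)$, so $\psi$ acts between them as $\varphi(\alpha)\,p$. The same holds at $\sigma(\alpha)=\alpha^{-1}$. Take generators $m$ of $H^0(E\otimes\alpha)$ and $m'$ of $H^0(E\otimes\alpha^{-1})$, and fix an isomorphism $\iota^*\alpha\cong\alpha$. By \eqref{eq:Q}, the global section $Q(m,m')$ of $\OO_A(\Ct)$ has residue
\[
\big(\varphi(\alpha)-\varphi(\sigma\alpha)+c\big)\,b(pm,pm').
\]
The residue of a global section of $\OO_A(\Ct)$ annihilates the image of $H^1(\OO_A)$ in $H^1(\OO_{\Ct})$. On the other hand, $b(pm,pm')$ is the conormal vector of the theta divisor at $L\otimes\alpha$. It does not annihilate $H^1(\OO_A)$, because the scheme $\Gamma_L$ is smooth at $\alpha$. Hence $\varphi(\alpha)-\varphi(\sigma\alpha)+c=0$. Exchanging $\alpha$ and $\sigma\alpha$ gives $c=0$, so $\varphi$ is even.
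\end{proof}

\subsection{Families of curves with an even admissible function}
Bend-and-break was used in \cite{KLM} to bound families of curves with a pencil on an abelian surface. The conditions on $\varphi$ give the following sharper bound.

\begin{proposition}
\label{prop:curves}
Let $\Sigma$ be an irreducible locally closed family of curves of class $\widehat{H}$ on $\widehat{X}$, each carrying an even admissible function of degree at most $k$. Then $\dim\Sigma\leq k/2-1$.
\end{proposition}

\begin{proof}
The functions in question form countably many algebraic families. After replacing $\Sigma$ by a smooth variety, quasi-finite and dominant over it, we may assume that they vary algebraically and have constant degree $2j\leq k$. Their fibers define a morphism
\[
\nu\colon\PP^1\times\Sigma\to\Sym^{2j}\widehat{X}\qquad\text{with}\qquad\nu(\infty,s)=2j\,[0].
\]
All cycles in the image are rationally equivalent. By Mumford's theorem \cite{Mum1}, the $2$-form on the symmetric product induced by a nonzero $2$-form on $\widehat{X}$ pulls back to zero under $\nu$. A general cycle in the image is reduced and of the form $\sum_{i=1}^j([\alpha_i]+[\sigma\alpha_i])$. Such cycles form a smooth variety of dimension $2j$, on which the $2$-form is nondegenerate. So the image of $\nu$ has dimension at most $j$.

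It remains to show that $\nu$ is generically finite. If it is not, then a positive-dimensional family of the rational curves $\nu(\PP^1\times\{s\})$ passes through $2j\,[0]$ and through a second fixed point. By bend-and-break \cite[Prop.~3.2]{Deb}, these curves are numerically equivalent to an effective $1$-cycle that is reducible or nonreduced.

The cycles parametrized by an integral curve $T\subset\Sym^{2j}\widehat{X}$ sweep out a nonzero effective divisor on $\widehat{X}$. Its degree against a line bundle $M$ is the degree on $T$ of the line bundle to which $M^{\boxtimes 2j}$ descends. Hence the class of the swept divisor is an additive function of the numerical class of $T$. The curves $\nu(\PP^1\times\{s\})$ sweep out the class $\widehat{H}$, which is therefore decomposable. This is a contradiction.
\end{proof}

\section{Orthogonal sheaves}
\label{sec:orth}

In this section we fix a symmetric curve $\Gamma\subset\widehat{A}$ in the class dual to $\Ht$. We bound the families of sheaves $\widehat{L}$ on $\Gamma$ with $\Nm(L)=\omega_C$ in terms of $h^0(L)$.

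\subsection{The self-duality}
Let $e\in A$ be the point of order two by which $\iota$ translates. The line bundle $\mathcal{P}\otimes(\iota\times\sigma)^*\mathcal{P}$ is the pull-back of a line bundle $N\cong\mathcal{P}_e$ on $\widehat{A}$.

Let $R=\CC[[x,y]]$ be the completed local ring of $\widehat{A}$ at $0$, with coordinates such that $\sigma(x,y)=(-x,-y)$ and $x=0$ is not a branch of $\Gamma$. Let $f\in R$ be an equation of $\Gamma$. The map $\widehat{S}\to\widehat{A}$ is \'etale, so over $R$ the bundle $\mathcal{P}$ is pulled back from $S$, and is thus $\iota$-linearized. Together with the symmetric isomorphism $\mathcal{P}\otimes(1\times\sigma)^*\mathcal{P}\cong\OO$, this trivializes $N$ over $R$. We fix this trivialization.

\begin{definition}
A sheaf $G\in\Jb(\Gamma)$ is \textit{orthogonal} if there is a pairing
\[
\langle\,\cdot\,,\cdot\,\rangle\colon G\otimes\sigma^*G\to N(\Gamma)/N
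\]
that induces an isomorphism $\sigma^*G\cong\mathcal{E}xt^1(G,N)$, and that satisfies
\begin{equation}
\label{eq:skewherm}
\langle v',v\rangle=-\sigma\langle v,v'\rangle\quad\text{in }f^{-1}R/R
\end{equation}
on the completed stalk of $G$ at $0$.
\end{definition}

A nonzero map between two sheaves in $\Jb(\Gamma)$ is an isomorphism. So the pairing is unique up to a scalar, and the orthogonal sheaves form a closed subset $O(\Gamma)\subset\Jb(\Gamma)$.

The next lemma uses Mumford's construction \cite{Mum2}. We carry it out in a family, as De Concini--Pragacz do over the Prym variety \cite{DCP}, but with $\widehat{A}$ as the base.

\begin{lemma}
\label{lem:mumford}
If $\Nm(L)=\omega_C$ and $\Gamma_L=\Gamma$, then $\widehat{L}$ is orthogonal.
\end{lemma}

\begin{proof}
Choose an $\iota$-invariant effective divisor $\Delta$ of large degree on $\Ct$. Write $L_\alpha:=L\otimes\alpha$, and consider the vector bundles on $\widehat{A}$ with fibers
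\[
\mathcal{V}_\alpha=H^0\big(L_\alpha(\Delta)/L_\alpha(-\Delta)\big),\quad
\mathcal{U}_\alpha=H^0\big(L_\alpha/L_\alpha(-\Delta)\big),\quad
\mathcal{W}_\alpha=H^0\big(L_\alpha(\Delta)\big).
\]
Then $\mathcal{U}$ and $\mathcal{W}$ are subbundles of $\mathcal{V}$ of half the rank, and $\widehat{L}=\mathcal{V}/(\mathcal{U}+\mathcal{W})$. The formula
\[
B(v,v'):=\sum_{q\in\Delta}\Res_q\,b(v,v')
\]
defines a perfect pairing $\mathcal{V}\otimes\sigma^*\mathcal{V}\to N$. The annihilator of $\mathcal{U}$ is $\sigma^*\mathcal{U}$, and by the residue theorem the annihilator of $\mathcal{W}$ is $\sigma^*\mathcal{W}$. Over $R$, we have $B(v',v)=\sigma B(v,v')$ by \eqref{eq:bsym}.

Applying $\mathcal{H}om(\,\cdot\,,N)$ to the resolution $0\to\mathcal{U}\to\mathcal{V}/\mathcal{W}\to\widehat{L}\to0$ gives
\[
0\to\sigma^*\mathcal{W}\to\sigma^*(\mathcal{V}/\mathcal{U})\to\mathcal{E}xt^1(\widehat{L},N)\to0.
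\]
Hence $\mathcal{E}xt^1(\widehat{L},N)\cong\sigma^*\widehat{L}$. To write the corresponding pairing, decompose local sections as $v=u+w$ and $v'=u'+w'$, with components along $\mathcal{U}$ and $\mathcal{W}$ having at most simple poles on $\Gamma$. Then $\langle v,v'\rangle$ is the class of $B(u,w')$. Over $R$, the sum $\langle v,v'\rangle+\sigma\langle v',v\rangle$ is the class of
\[
B(u,w')+B(w,u')=B(v,v'),
\]
which is regular. This proves \eqref{eq:skewherm}.
\end{proof}

\begin{lemma}
\label{lem:dimO}
One has $\dim O(\Gamma)\leq g$.
\end{lemma}

\begin{proof}
For $G\in O(\Gamma)$ and $q\in A$, Serre duality gives
\[
h^0(G\otimes\mathcal{P}_q)=h^0\big(\mathcal{E}xt^1(G,\OO)\otimes\mathcal{P}_{e-q}\big)=h^1(G\otimes\mathcal{P}_{q-e})=h^0(G\otimes\mathcal{P}_{q+e}).
\]
So $\Gamma_G$ is $\iota$-invariant, and is the preimage of a curve of class $H$ on $S$. These curves form a family of dimension $g$, and Lemma \ref{lem:finite} applies.
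\end{proof}

\subsection{A codimension estimate}
The singularity of $\Gamma$ at the origin is not under our control. Nevertheless, we have:

\begin{proposition}
\label{prop:sheaves}
For $h\geq4$, the sheaves in $O(\Gamma)$ whose fiber at $0$ has dimension at least $h$ form a set of dimension at most $g-h(h-2)/4$.
\end{proposition}

The proof adapts the argument by which Spaltenstein \cite{Spa} and Kazhdan--Lusztig \cite[\S4]{KL} show that Springer fibers and their affine analogues are equidimensional.

\begin{proof}
We may assume that the set is nonempty. Take $f$ to be a Weierstrass polynomial in $y$, of degree $m$. Then $m\geq h$ and $\sigma f=(-1)^mf$.

\smallskip
\noindent\textit{Step 1: Hermitian lattices.}
The completed stalk $\Lambda$ at $0$ of a sheaf $G\in O(\Gamma)$ is a free $\CC[[x]]$-module of rank $m$. Let
\[
\Res_y\colon f^{-1}R/R\to\CC[[x]]
\]
send $r/f$ to the coefficient of $y^{m-1}$ in the remainder of $r$ modulo $f$. This map anticommutes with $\sigma$, and it identifies $\Hom_R(\Lambda,f^{-1}R/R)$ with the $\CC[[x]]$-dual of $\Lambda$. By \eqref{eq:skewherm}, the form $\beta:=\Res_y\langle\,\cdot\,,\cdot\,\rangle$ is Hermitian for the involution $x\mapsto-x$. The lattice $\Lambda$ is self-dual for $\beta$, and multiplication by $y$ is skew-adjoint.

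Conversely, let $\Lambda'$ be any self-dual $y$-stable lattice in $\Lambda[1/x]$. Replacing the completed stalk of $G$ by $\Lambda'$ gives a sheaf on which the pairing is again perfect. This sheaf has $\chi=0$ by duality, so it lies in $O(\Gamma)$.

The space $\overline{\Lambda}:=\Lambda/x\Lambda$ carries a nondegenerate symmetric form, and $y$ induces a nilpotent element $\overline{y}\in\mathfrak{so}(\overline{\Lambda})$. The number of its Jordan blocks is the dimension of the fiber of $G$ at $0$. Consider the projective variety
\[
Z:=\big\{(G,\mathfrak{b}) : G\in O(\Gamma),\ \mathfrak{b}\subset\mathfrak{so}(\overline{\Lambda})\text{ a Borel subalgebra},\ \overline{y}\in\mathfrak{b}\big\}.
\]
The fiber of $Z$ over $G$ is a Springer fiber. Its dimension is $\frac12(\dim\mathfrak{z}-\lfloor m/2\rfloor)$, where $\mathfrak{z}$ is the centralizer of $\overline{y}$ \cite{Ste}. Let $n_i$ be the number of Jordan blocks of size at least $i$, and $n_{\mathrm{odd}}$ the number of those of odd size. By \cite[\S6.1]{CM},
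\[
2\dim\mathfrak{z}=\sum_i n_i^2-n_{\mathrm{odd}}\geq n_1^2+(m-n_1)-n_1.
\]
So the fiber has dimension at least $n_1(n_1-2)/4$. It therefore suffices to prove that $\dim Z\leq g$.

\smallskip
\noindent\textit{Step 2: Lines in $Z$.}
The pairs formed by a self-dual lattice $\Lambda'\subset\Lambda[1/x]$ and a Borel subalgebra of $\mathfrak{so}(\Lambda'/x\Lambda')$ are the chambers of the building of the ramified special unitary group of $\beta$, that is, the points of its affine flag variety \cite[\S4]{PR}. Call a chamber \textit{stable} if $\Lambda'$ is $y$-stable and the Borel subalgebra contains the reduction of $y$. By Step 1, a stable chamber defines a point of $Z$.

Each chamber lies on one projective line of chambers for every node of the affine Dynkin diagram. For a node of $\mathfrak{so}_m$, the lattice is fixed and the Borel subalgebra moves inside a minimal parabolic subalgebra. For the remaining node, represent the Borel subalgebra by an isotropic flag $\ell_1\subset\ell_2\subset\cdots$ of length $\lfloor(m-1)/2\rfloor$. Put $\Lambda_i:=\Lambda'+x^{-1}\ell_i$, and let $\Lambda_{-1}$ be the dual lattice of $\Lambda_1$. The form $x\beta$ induces a symplectic form on the plane $\Lambda_1/\Lambda_{-1}$. Thus every line in this plane gives a self-dual lattice $\Lambda''$, which we equip with the flag $(x\Lambda_i/x\Lambda'')_i$.

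On each line through a stable chamber, $y$ induces a nilpotent vector field, whose zeros are the stable chambers of the line. So either the given chamber is the only stable one, or the whole line is stable. The second case is defined by one equation.

A stable line maps injectively to $Z$. This is clear for the nodes of $\mathfrak{so}_m$. For the remaining node, an isomorphism between two of the resulting pairs restricts to an automorphism of the sheaf defined by $\Lambda_{-1}$, hence is a scalar. We refer to the images in $Z$ as stable lines too. A point of $Z$ lies on at most one stable line of each type.

\smallskip
\noindent\textit{Step 3: Components of maximal dimension.}
Put $d:=\dim Z$. We claim that a stable line $\ell$ meeting a $d$-dimensional component $Z_1$ of $Z$ is contained in some $d$-dimensional component.

We may assume $\ell\not\subset Z_1$. Choose $z\in\ell\cap Z_1$. After a finite \'etale base change to label the nodes, consider the points of $Z_1$ whose line of the same type as $\ell$ is stable. By Step 2, this locus has a component through $z$ of dimension at least $d-1$. The stable lines through its points form a $\PP^1$-bundle, which maps to $Z$. The fiber of this map over $z$ is finite, since $\ell\cap Z_1$ is finite. So the image is an irreducible closed set of dimension at least $d$ containing $\ell$, as claimed.

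\smallskip
\noindent\textit{Step 4: Connectedness.}
Any two stable chambers in $\Lambda[1/x]$ are joined by a chain of stable lines. Indeed, the stable chambers are those fixed by the unitary operator $(1+y)(1-y)^{-1}$. This operator is topologically unipotent, so it preserves types in the building. A minimal gallery is determined by its ends and its type. Hence all chambers of a minimal gallery between two stable chambers are stable. Two consecutive ones lie on a line with two stable points, and this line is stable by Step 2.

\smallskip
\noindent\textit{Step 5: A regular point.}
We show that $\Lambda[1/x]$ contains a self-dual $y$-stable lattice on whose reduction $y$ is a regular nilpotent element of $\mathfrak{so}_m$.

If $m$ is odd, let $a$ be the $1\times1$ matrix $(f)$. If $m$ is even, then $f(x,0)$ is an even power series vanishing at $0$, so it equals $q(x)q(-x)$ for some $q\in x\,\CC[[x]]$. Write $f=yr+f(x,0)$, and put
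\[
a:=\begin{pmatrix} y & q(x)\\ -q(-x) & r\end{pmatrix}.
\]
In both cases $\det a=f$ and $\sigma(a)^{t}=-a$. Hence $\Lambda_0:=\operatorname{coker}a$ has the perfect pairing $\langle v,v'\rangle:=\sigma(v')^{t}a^{-1}v$, which satisfies \eqref{eq:skewherm}. The Jordan type of $y$ on $\Lambda_0/x\Lambda_0$ is $(m)$ for odd $m$ and $(m-1,1)$ for even $m$. These are the regular types.

Both $\Lambda_0[1/x]$ and $\Lambda[1/x]$ are free of rank one over $K:=(R/f)[1/x]$. After identifying them, the two pairings differ by a $\sigma$-invariant unit of $K$. Now $K$ is a product of fields of Laurent series over $\CC$, and $\sigma$ acts nontrivially on each factor that it preserves, because $\sigma(x)=-x$. The norm of a quadratic extension of $\CC((t))$ is surjective. Therefore the unit has the form $\kappa\,\sigma(\kappa)$ with $\kappa\in K$. Rescaling by $\kappa$ makes the identification an isometry, and $\Lambda_0$ becomes the required lattice.

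\smallskip
\noindent\textit{Conclusion.}
Start from a point on a $d$-dimensional component of $Z$. By Steps 4 and 5, a chain of stable lines joins it to a point where $\overline{y}$ is regular. By Step 3, the latter point also lies on a $d$-dimensional component. Regularity is an open condition, and a regular nilpotent element lies in a unique Borel subalgebra. So this component maps generically injectively to $O(\Gamma)$, and Lemma \ref{lem:dimO} gives $d\leq g$.
\end{proof}

\section{The Prym-Petri condition on abelian surfaces}
\label{sec:proofs}

We now combine the two dimension estimates.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The smooth curves of class $H$ for which the Prym-Petri condition fails form a constructible set. This set is invariant under translations, and every line bundle of class $H$ is a translate of $H$. It is therefore enough to show that the set is not dense in the $g$-dimensional family of all curves of class $H$.

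Suppose that it is dense. Then there is an even integer $k\geq2$ such that, for general $C$, some line bundle $L$ with $\Nm(L)=\omega_C$ has a skew relation of rank~$k$.

First assume $k\geq4$. By Lemma \ref{lem:sard}(2), there is an irreducible family $Y$ of pairs $(C,L)$, with $\dim Y\geq g$, each having a persistent skew relation of rank $k$. By Propositions \ref{prop:function} and \ref{prop:curves}, the image of the morphism $(C,L)\mapsto\Gamma_L$ has dimension at most $k/2-1$. The sheaf $\widehat{L}$ determines $(C,L)$. It is orthogonal by Lemma \ref{lem:mumford}, and its fiber at $0$ has dimension $h^1(L)\geq k$. Proposition \ref{prop:sheaves} now gives
\[
\dim Y\leq\Big(\frac k2-1\Big)+g-\frac{k(k-2)}{4}=g-\frac{(k-2)^2}{4}<g,
\]
a contradiction.

Now assume $k=2$. Then $b(s,t)=b(t,s)$ for two independent sections of $L$, so the function $t/s$ is $\iota$-invariant. It comes from a base-point-free pencil $\langle u_0,u_1\rangle\subset H^0(C,M_0)$, and $L=\pi^*M_0(\Delta)$ for an effective divisor $\Delta$. Taking norms gives $\omega_C=M_0^{2}(\pi_*\Delta)$. Write $\pi_*\Delta=\Delta_1+\Delta_2$, with $\Delta_1$ and $\Delta_2$ effective of the same degree. The line bundle $M:=M_0(\Delta_1)$ has degree $g-1$, and $\omega_C\otimes M^{-1}=M_0(\Delta_2)$. Thus $u_0\otimes u_1-u_1\otimes u_0$ defines a Petri relation of rank two for $M$.

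By Lemma \ref{lem:sard}(1), we obtain an irreducible family of pairs $(C,M)$, of dimension at least $g$, each having a relation of rank two that is persistent on $S$. By Propositions \ref{prop:function} and \ref{prop:curves}, the curve $\Gamma_M\subset\widehat{S}$ is constant in this family. It has arithmetic genus $g$. The sheaf $\widehat{M}$ is not locally free on it, since its fiber at $0$ has dimension $h^1(M)\geq2$. So the family injects into a proper closed subset of the irreducible $g$-dimensional variety $\Jb(\Gamma_M)$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
The surface $A$ has Picard rank one, so $\Ht$ is indecomposable if and only if it is primitive. View $H$ as an alternating form of type $(1,g-1)$ on $H_1(S,\mathbb{Z})$. Then $\Ht$ is its restriction to the sublattice $H_1(A,\mathbb{Z})$ of index two. The values of $H$ on $H_1(A,\mathbb{Z})\times H_1(S,\mathbb{Z})$ generate $\mathbb{Z}$, so $\Ht$ is either primitive or twice a primitive class.

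The second case occurs exactly when the hyperplane of $H_1(S,\mathbb{F}_2)$ defined by $\eta$ is isotropic. If $g$ is even, the form is nondegenerate modulo $2$, and there is no isotropic hyperplane. If $g$ is odd, it has a radical of dimension two, and the isotropic hyperplanes are the three that contain the radical. This proves the first assertion.

Suppose that $\Ht$ is twice the class of a line bundle $M$ on $A$, and let $C\in|H|$ be smooth. Then $\Nm(M)$ has class $H$. The norm map $\Pic^0(A)\to\Pic^0(S)$ is surjective, so we can choose $M$ with $\Nm(M)=\OO_S(C)$. The restriction $L:=M|_{\Ct}$ has norm $\omega_C$, and
\[
h^0(\Ct,L)\geq h^0(A,M)=\frac{g-1}{2}.
\]
The source of its Prym-Petri map has dimension at least $(g-1)(g-3)/8$. For $g\geq13$, this exceeds the dimension $g-1$ of the target.
\end{proof}

\end{document}
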